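\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Orthogonal Repeated Averaging and Maclaurin's Inequality]
{Orthogonal Repeated Averaging and Maclaurin's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Chiclana's theorem that, after
$O(d\log d)$ random coordinate rotations by the angle $\pi/4$, all entries
of the resulting $d\times d$ orthogonal matrix are $O(\sqrt{\log d/d})$
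with high probability. We bound the exponential of an entry by a product of
quadratic polynomials, whose mean is controlled by the symmetries of a single
column and Maclaurin's inequality. No concentration inequality for permuted
sums, auxiliary walk, or coupling is needed, and the constant in the theorem
improves from $8$ to $3$. The argument also covers the parallel walk and
products with a random signed permutation in the middle.
\end{abstract}

\maketitle

\section{Introduction}

Many fast versions of the Johnson--Lindenstrauss lemma \cite{JL}, starting
with that of Ailon and Chazelle \cite{AC}, rely on an orthogonal matrix that
is cheap to apply and has uniformly small entries. The relevant quantity is
the \emph{coherence} $\norm{A}_\infty=\max_{i,j}|A_{ij}|$. Jain, Pillai,
Sah, Sawhney, and Smith \cite{JPSSS} obtained such a matrix from the Kac
walk, a product of rotations of random coordinate planes by uniform angles,
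whose coherence is $O(\sqrt{\log d/d})$ after $O(d\log d)$ steps.

Fixing every angle to be $\pi/4$ gives \emph{orthogonal repeated averaging}
(ORA). For this walk the analysis in \cite{JPSSS} needs
$O(d\log d\log\log d)$ steps, and its authors asked whether the last factor
is necessary. Chiclana \cite[Theorem~1.1]{Chiclana} recently showed that it
is not: for a universal constant $C$, all large $d$, and all
$T\ge Cd\log d$, the coherence after $T$ steps is at most
$8\sqrt{\log d/d}$ with probability at least $1-d^{-2}$. Our purpose is to
give a simpler proof of this result, in the following slightly stronger form.

\begin{theorem}\label{thm:ora}
Let $d$ be larger than a universal constant, and let $Q_T$ be an ORA walk
with $T\ge30\,d\log d$ updates. Then
\[
\Pp\left\{\norm{Q_T}_\infty>3\sqrt{\frac{\log d}{d}}\right\}\le d^{-2}.
\]
\end{theorem}

As shown in \cite[Section~6.4]{Chiclana}, a bound of this kind removes the
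factor $\log\log d$ from the running time of the ORA embedding of
\cite{JPSSS}.

Our proof also applies to \emph{parallel ORA}, the fixed-angle form of the
parallel Kac walk of Lu, Qin, Song, Yao, and Zhao \cite{LQSYZ}, and recovers
\cite[Theorem~1.3]{Chiclana}.

\begin{theorem}\label{thm:parallel}
For large even $d$, the conclusion of Theorem~\ref{thm:ora} also holds for a
parallel ORA walk with $T\ge45\log d$ rounds.
\end{theorem}

In \cite{Chiclana}, both theorems are deduced from a coherence amplification
principle, \cite[Corollary~1.4]{Chiclana}. We do not pass through that
principle, but we obtain it as a by-product.

\begin{corollary}\label{cor:amplification}
Let $0<\eta<1/2$ and $L=\log(d/\eta)$. If $A,B\in O(d)$ satisfy
$\norm A_\infty\norm B_\infty\le(dL)^{-1/2}$ and $\Sigma$ is a uniform signed
permutation matrix, then
\[
\Pp\left\{\norm{A\Sigma B}_\infty>4\sqrt{L/d}\right\}\le\eta.
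\]
\end{corollary}

Let us compare the two proofs of Theorem~\ref{thm:ora}. We keep Chiclana's
idea of cutting the walk into two halves, each of which obeys a weak
entrywise bound coming from a moment of fixed order. The argument in
\cite{Chiclana} then couples ORA with a symmetrized walk, inserts an
independent signed permutation between the halves, and shows that the
insertion preserves the law of the coherence. An entry becomes a Rademacher
sum with a random variance. That variance is controlled by a Bernstein-type
inequality for permuted sums, which is in turn derived from the permanent
inequality of Carlen, Lieb, and Loss \cite{CLL}; see also
\cite[Section~4]{Eberhard}.

Two observations make all of these later steps unnecessary. First, there is
nothing to insert. Apart from its diagonal entry, a column of ORA already has
a law invariant under signed permutations. Second, the variance need not be
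shown to concentrate. If a sum $\sum_ka_kb_k$ has small terms, its
exponential is at most a product of quadratics, one for each $k$. After
averaging over signs, this product is affine in each $b_k^2$, so its mean can
be bounded using only exchangeability and the constraint $\sum_kb_k^2\le1$.

Replacing an exponential by a multilinear expression is an old device. It
appears in Azuma's treatment of multiplicative systems \cite{Azuma} and, with
elementary symmetric polynomials, in the Chernoff bounds of Schmidt, Siegel,
and Srinivasan \cite{SSS}; Maclaurin's inequality is used for a related
purpose in \cite{Skorski}. The weak entrywise bound is not new either. It
follows from \cite[Proposition~4.3]{JPSSS}, and the proof included here is a
shortened form of the moment recursion used there and in
\cite[Appendix~C]{Chiclana}.

Section~\ref{sec:prelim} fixes notation and recalls Maclaurin's inequality.
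Section~\ref{sec:product} contains the product estimate and
Corollary~\ref{cor:amplification}, and Section~\ref{sec:walks} contains the
proofs of the two theorems. No result from the papers cited above is assumed.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural, $[d]=\{1,\ldots,d\}$, and $e_1,\ldots,e_d$ is the
standard basis of $\R^d$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to
$d\to\infty$ and are uniform in the length of the walk. A random vector $b$
in $\R^n$ is called \emph{symmetric} if its law is unchanged by permuting the
coordinates and by changing the sign of any one coordinate.

For distinct $i,j\in[d]$, let $R_{ij}$ be the orthogonal matrix that acts by
\[
(x_i,x_j)\longmapsto
\left(\frac{x_i-x_j}{\sqrt2},\frac{x_i+x_j}{\sqrt2}\right)
\]
and fixes the other coordinates. An \emph{ORA update} is $R_{ij}$ with
$(i,j)$ uniform among the $d(d-1)$ ordered pairs, and an \emph{ORA walk}
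$Q_T$ is a product of $T$ independent updates. For even $d$, a \emph{parallel
round} is the product of the matrices $R_{ij}$ over a uniformly random
partition of $[d]$ into $d/2$ ordered pairs $(i,j)$. A \emph{parallel ORA
walk} $Q_T^{\mathrm{par}}$ is a product of $T$ independent rounds.

\subsection{Maclaurin's inequality}
For $q_1,\ldots,q_n\ge0$ and $1\le r\le n$, Maclaurin's inequality
\cite[Theorem~52]{HLP} states that
\begin{equation}\label{eq:maclaurin}
\binom nr^{-1}\sum_{\substack{J\subseteq[n]\\|J|=r}}\ \prod_{k\in J}q_k
\le\left(\frac{q_1+\cdots+q_n}{n}\right)^r.
\end{equation}
We recall the standard proof. As a function of two of the variables, the left
side has the form $c_0+c_1(q_k+q_l)+c_2q_kq_l$ with $c_2\ge0$, so it does not
decrease when both are replaced by their average. Hence, among its maximizers
with a prescribed sum, one that minimizes $\sum_kq_k^2$ has all coordinates
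equal. At such a point the two sides agree.

\section{A product estimate and amplification}\label{sec:product}

The following lemma is the only concentration estimate we use.

\begin{lemma}\label{lem:product}
Let $a\in\R^n$ be fixed and let $b$ be a symmetric random vector in $\R^n$,
with $\norm a_2\le1$ and $\norm b_2\le1$. For $\lambda\in\R$ and $\delta>0$,
let $F$ be the event that $|\lambda a_kb_k|\le\delta$ for all $k$. Then
\[
\E\left[e^{\lambda\langle a,b\rangle}\one_F\right]
\le\exp\left(\frac{e^\delta\lambda^2}{2n}\right).
\]
\end{lemma}

\begin{proof}
Put $\gamma=e^\delta/2$. The quadratic $1+u+\gamma u^2$ is at least $e^u$ for
$|u|\le\delta$, by Taylor's theorem, and it is positive on all of $\R$,
because $\gamma>1/4$. Therefore, both on and off $F$,
\[
e^{\lambda\langle a,b\rangle}\one_F
\le\prod_{k=1}^n\left(1+\lambda a_kb_k+\gamma\lambda^2a_k^2b_k^2\right).
\]
Expand the product. A term that uses some factor $\lambda a_kb_k$ is odd in
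$b_k$ and has mean zero. For the remaining terms, note that
$\E\prod_{k\in J}b_k^2$ depends only on $|J|$. Averaging over the sets of
that size and applying \eqref{eq:maclaurin} with $q_k=b_k^2$ shows that it is
at most $n^{-|J|}$. Hence
\[
\E\left[e^{\lambda\langle a,b\rangle}\one_F\right]
\le\sum_{J\subseteq[n]}\prod_{k\in J}\frac{\gamma\lambda^2a_k^2}{n}
=\prod_{k=1}^n\left(1+\frac{\gamma\lambda^2a_k^2}{n}\right)
\le e^{\gamma\lambda^2/n}.\qedhere
\]
\end{proof}

The amplification principle is the case in which $F$ always occurs.

\begin{proof}[Proof of Corollary~\ref{cor:amplification}]
We have $(A\Sigma B)_{ij}=\langle a,b\rangle$, where $a=A^{\mathsf T}e_i$ and
$b=\Sigma Be_j$ are unit vectors and $b$ is symmetric. With
$\lambda=\pm\sqrt{dL}$, the hypothesis gives $|\lambda a_kb_k|\le1$ for all
$k$. Lemma~\ref{lem:product} with $\delta=1$ and Markov's inequality yield
\[
\Pp\left\{|\langle a,b\rangle|>4\sqrt{L/d}\right\}
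\le2e^{(e/2-4)L}\le2e^{-2L}=2\eta^2d^{-2}.
\]
Sum over $i,j$ and use $2\eta^2\le\eta$.
\end{proof}

\section{Fixed-angle walks}\label{sec:walks}

\subsection{Ordinary ORA}
To apply Lemma~\ref{lem:product} we need small summands and a symmetric
vector. The next two statements supply them.

\begin{proposition}\label{prop:weak}
If $T\ge14\,d\log d$, then
$\Pp\{\norm{Q_T}_\infty>d^{-1/3}\}=O(d^{-3})$.
\end{proposition}

\begin{proof}
Set $p=15$, $\theta=2^{p+2}/(d-1)$, and $S(x)=\sum_kx_k^{2p}$. For real
$u,v$,
\begin{align*}
\left(\frac{u-v}{\sqrt2}\right)^{2p}+\left(\frac{u+v}{\sqrt2}\right)^{2p}
&=2^{1-p}\sum_{r=0}^p\binom{2p}{2r}u^{2r}v^{2p-2r}\\
&\le\frac14\left(u^{2p}+v^{2p}\right)
+2^p\left(u^{2p-2}v^2+u^2v^{2p-2}\right),
\end{align*}
since the binomial coefficients sum to $2^{2p-1}$ and each monomial with
$0<r<p$ is at most $u^2v^2\max\{u^2,v^2\}^{p-2}$. Let $x$ be a unit vector
and $R$ an ORA update. Take $(u,v)=(x_i,x_j)$, average over the ordered
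pairs, and use $\sum_{j\ne i}x_j^2\le1$. This gives
\begin{equation}\label{eq:drift}
\E S(Rx)-S(x)
\le\frac1{2d}\sum_{k=1}^d\left(\theta x_k^{2p-2}-3x_k^{2p}\right)
\le\frac{\theta^p}2-\frac{S(x)}d,
\end{equation}
where the last step uses
$\theta u^{2p-2}\le\max\{\theta,u^2\}^p\le\theta^p+u^{2p}$. Iterating from
$S(e_j)=1$, we obtain
\[
\E S(Q_Te_j)\le(1-1/d)^T+d\theta^p/2=O(d^{-14}).
\]
If $\norm{Q_T}_\infty>d^{-1/3}$, then $\sum_jS(Q_Te_j)>d^{-10}$. The sum has
mean $O(d^{-13})$, so Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:symmetry}
For every $T$ and $j\in[d]$, the vector
$\bigl((Q_T)_{kj}\bigr)_{k\ne j}$ is symmetric in $\R^{d-1}$.
\end{lemma}

\begin{proof}
Conjugating $R_{kl}$ by a permutation matrix relabels $k$ and $l$.
Conjugating it by a diagonal matrix of signs gives $R_{kl}$ if the signs at
$k$ and $l$ agree, and $R_{lk}$ otherwise. Thus, as also noted in
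\cite[Appendix~B]{Chiclana}, conjugation by a fixed signed permutation matrix
$\Sigma$ permutes the $d(d-1)$ possible updates. It follows that
$\Sigma Q_T\Sigma^{-1}$ has the law of $Q_T$. When $\Sigma e_j=e_j$, applying
both matrices to $e_j$ shows that $\Sigma Q_Te_j$ has the law of $Q_Te_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ora}]
Write $Q_T=AB$, where $A$ and $B$ are independent ORA walks of lengths
$\lceil T/2\rceil$ and $\lfloor T/2\rfloor$. Both lengths are at least
$14\,d\log d$, so by Proposition~\ref{prop:weak} the event
\[
E=\left\{\norm A_\infty\le d^{-1/3},\ \norm B_\infty\le d^{-1/3}\right\}
\]
fails with probability $O(d^{-3})$. Take $\lambda=\pm3\sqrt{d\log d}$ and
$\delta=|\lambda|d^{-2/3}=o(1/\log d)$. Fix $i,j\in[d]$. On $E$, each of the
$d$ terms in
\[
\lambda(Q_T)_{ij}=\lambda A_{ij}B_{jj}+\sum_{k\ne j}\lambda A_{ik}B_{kj}
\]
has absolute value at most $\delta$. We bound the first term by $\delta$. For
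the rest, we condition on $A$ and apply Lemma~\ref{lem:product} to
$a=(A_{ik})_{k\ne j}$ and $b=(B_{kj})_{k\ne j}$. Here $b$ is symmetric by
Lemma~\ref{lem:symmetry}, and $E\subseteq F$. Thus, for large $d$,
\[
\E\left[e^{\lambda(Q_T)_{ij}}\one_E\right]
\le\exp\left(\delta+\frac{e^\delta\lambda^2}{2(d-1)}\right)
=\exp\left(\frac92\log d+o(1)\right)\le2d^{9/2}.
\]
If $|(Q_T)_{ij}|>3\sqrt{\log d/d}$, then $e^{\lambda(Q_T)_{ij}}>d^9$ for one
of the two signs of $\lambda$. Markov's inequality, summed over both signs
and all $d^2$ entries, gives
\[
\Pp\left\{\norm{Q_T}_\infty>3\sqrt{\frac{\log d}d}\right\}
\le2d^2\cdot\frac{2d^{9/2}}{d^9}+\Pp(E^c)
=4d^{-5/2}+O(d^{-3}),
\]
which is at most $d^{-2}$ for large $d$.
\end{proof}

\begin{remark}
For fixed $K>2$ and large $d$, the choice $\lambda=\pm K\sqrt{d\log d}$ shows
that $\norm{Q_T}_\infty>K\sqrt{\log d/d}$ has probability at most
$4d^{2-K^2/2}+O(d^{-3})$, which tends to zero. For comparison, the coherence
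of a Haar orthogonal matrix, divided by $\sqrt{\log d/d}$, converges in
probability to $2$ \cite{Jiang}.
\end{remark}

\subsection{Parallel ORA}
The preceding proof used only the independence of the two halves,
Proposition~\ref{prop:weak}, and Lemma~\ref{lem:symmetry}. It remains to
check the last two for the parallel walk.

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
A round acts on $d/2$ disjoint ordered pairs, and each ordered pair occurs
with probability $1/(2(d-1))$. The changes in $S$ caused by disjoint pairs
add up, so the mean change in one round is $d/2$ times the left side of
\eqref{eq:drift}. It is therefore at most $d\theta^p/4-S(x)/2$, and
\[
\E S(Q_t^{\mathrm{par}}e_j)\le2^{-t}+d\theta^p/2=O(d^{-14})
\qquad\text{for }t\ge21\log d.
\]
The conclusion of Proposition~\ref{prop:weak} follows for such $t$ as before.

Conjugation by a fixed signed permutation matrix relabels the coordinates and
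reverses the pairs whose two signs differ. This is a bijection on the
partitions of $[d]$ into ordered pairs, so it preserves the law of a round,
and Lemma~\ref{lem:symmetry} holds for $Q_t^{\mathrm{par}}$. When
$T\ge45\log d$, each half of $Q_T^{\mathrm{par}}$ has at least $21\log d$
rounds, and the proof of Theorem~\ref{thm:ora} applies.
\end{proof}

\end{document}
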